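# A geodesically complete quantization scheme of black holes in effective loop quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective geometry of a loop quantum black hole depends on the choice of two polymerization parameters. Gan and Wang proposed a hybrid choice in the Kantowski-Sachs gauge, and concluded from numerical solutions that one transition surface joins the black hole to a complete anti-trapped region. We prove that, for macroscopic masses, this region ends at a curvature singularity at finite affine distance. We then construct a scheme that does have the proposed structure. It keeps their parameter $\delta_b$ and replaces $\delta_c$ by a function of the triads, given by one quadrature. For every sufficiently large mass, we prove that the spacetime is analytic, asymptotically flat, globally hyperbolic and geodesically complete. It has a regular horizon with relative corrections of order $\ell_{pl}^2/m^2$, exactly one transition surface, and no white hole horizon beyond it. The transition occurs at a mass-independent Planckian curvature, and the curvature invariants have mass-independent bounds. For one value of the parameter of the scheme, the curvature tends to zero in the future. For nearby values, the future is de Sitter and the result is stable under perturbations of the scheme.

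## I. Introduction

In loop quantum cosmology, the area gap $\Delta=4\sqrt3\pi\gamma\ell_{pl}^2$ leads to a bounce in place of the big bang [1]. Here $\gamma$ is the Barbero-Immirzi parameter. The same methods apply inside a Schwarzschild black hole, where the metric has the Kantowski-Sachs (KS) form [2]. The connection components $(b,c)$ and triad components $(p_b,p_c)$ satisfy

$$\{b,p_b\}=G\gamma,\qquad \{c,p_c\}=2G\gamma,\tag{1.1}$$

and the effective Hamiltonian follows from the polymerization

$$b\to\frac{\sin(\delta_b b)}{\delta_b},\qquad c\to\frac{\sin(\delta_c c)}{\delta_c}.\tag{1.2}$$

A scheme is a choice of $\delta_b$ and $\delta_c$. We call it *triad-dependent* if both are functions of $p_b$ and $p_c$, as in the improved dynamics of cosmology.

Several schemes have been studied. The Böhmer-Vandersloot scheme [3] has a complete, Nariai-like inner end [4], but it destroys the horizon [5]. The Ashtekar-Olmedo-Singh model [6] keeps the horizon and bounds the curvature. However, its parameters depend on the mass of the solution, and its exterior has a nonstandard fall-off [7]. The model of Bodendorfer, Mele and Münch [8] has a Schwarzschild asymptotic region, and its curvature is uniformly bounded on a selected set of initial data. Both of these models, and that of Ref. [9], develop a white hole horizon.

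Gan and Wang [10] proposed the hybrid scheme

$$\delta_b=\sqrt{\frac{\Delta}{4\pi p_c}},\qquad L_o\delta_c=\sqrt{\frac{\Delta}{\pi}},\tag{1.3}$$

where $L_o$ is the length of the fiducial cell. Numerically they found a horizon, a single transition surface, and an anti-trapped region that expands forever with decaying curvature invariants. They concluded that the spacetime is geodesically complete. They also observed that the curvature at the transition decreases with the mass, so that large black holes bounce at low curvature.

In this paper we show that the completeness claim fails, and we construct a triad-dependent scheme with the intended global structure. The new scheme also has a mass-independent transition curvature and a Schwarzschild fall-off. To our knowledge, no earlier scheme of the form (1.2) has all these properties. Our arguments are analytic throughout.

Expanding interiors without a white hole horizon are known in other frameworks. Peltola and Kunstatter [11] obtained a complete one by polymerizing metric variables. Their bounce radius is fixed, so the curvature there grows with the mass. Alesci, Bahrami and Pranzetti [12] found a de Sitter end with a different Hamiltonian. The closest geometry is that of Zhang, Lewandowski, Ma and Yang [13]. Their covariant model uses a constraint that is not of the form (1.2) and a modified relation between triads and metric, and its curvature remains Planckian in the future. We retain both (1.2) and the usual metric, and the future curvature can tend to zero.

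We use two earlier ideas. A factor $p_c^{-1/2}$ in $\delta_c$ appears in Refs. [8, 14], and Ref. [8] relates it to curvature. The selection of a polymerization by its geometric consequences appears in Refs. [15, 16].

Section II sets up the dynamics and gives two obstructions. Section III defines the new scheme and proves the main theorem. Section IV contains our conclusions, and Appendix A treats the hybrid scheme.

## II. Effective Dynamics of the Black Hole Interior

The KS metric is

$$ds^2=-N^2dT^2+\frac{p_b^2}{L_o^2p_c}dx^2+p_c\,d\Omega^2 .\tag{2.1}$$

With $N=\gamma\delta_b\sqrt{p_c}/\sin(\delta_bb)$, the effective Hamiltonian is [10]

$$H^{\rm eff}=-\frac1{2\gamma G}\left[2p_c\frac{\sin(\delta_cc)}{\delta_c}+p_b\left(\frac{\sin(\delta_bb)}{\delta_b}+\frac{\gamma^2\delta_b}{\sin(\delta_bb)}\right)\right].\tag{2.2}$$

We introduce

$$\begin{gathered}
r=\sqrt{p_c},\quad P=\frac{p_b}{L_o},\quad a=\frac Pr,\quad k=\frac b\gamma,\quad j=-\frac{c}{\gamma L_o},\\
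\mu=\gamma\delta_b,\quad \nu=\gamma L_o\delta_c,\quad \beta=\mu k,\quad \chi=\nu j,\quad u=\frac{\sin\beta}{\mu},\quad w=\frac{\sin\chi}{\nu}.
\end{gathered}\tag{2.3}$$

Then $N=r/u$ and $H^{\rm eff}=-(L_o/G)\mathcal H$, where

$$\mathcal H=\tfrac12P(u+u^{-1})-r^2w .\tag{2.4}$$

A prime denotes the derivative with respect to $t=-T$, which increases to the future. Proper time is given by $d\tau=N\,dt$. Hamilton's equations read

$$k'=\partial_P\mathcal H,\quad P'=-\partial_k\mathcal H,\quad j'=-r^{-1}\partial_r\mathcal H,\quad r'=r^{-1}\partial_j\mathcal H .$$

For every triad-dependent scheme, these equations and the constraint give

$$r'=-r\cos\chi,\qquad P'=-\tfrac12P(1-u^{-2})\cos\beta,\qquad w=\frac{P}{2r^2}(u+u^{-1}).\tag{2.5}$$

The two-spheres are trapped where $\cos\chi>0$ and anti-trapped where $\cos\chi<0$. A transition surface separates the two regimes.

We first ask whether a scheme can be insensitive to the normalization of $\partial_x$.

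**Proposition 1.** *Let $\delta_b,\delta_c$ be smooth positive functions of $p_b,p_c>0$. Suppose that $\delta_bb$ and $\delta_cc$ are invariant under $(p_b,c)\to(\alpha p_b,\alpha c)$ for all $\alpha>0$. Then no solution has a nondegenerate horizon.*

*Proof.* Invariance forces $\nu=\nu_0(r)/P$. The constraint then gives $|u+u^{-1}|\le2r^2/\nu_0$, and hence

$$\left|\frac{d\ln P}{d\tau}\right|=\frac{|u-u^{-1}|\,|\cos\beta|}{2r}\le\frac{r}{\nu_0(r)} .$$

So $a$ cannot vanish in finite proper time while $r$ tends to a finite positive value. This is what a nondegenerate horizon would require. ∎

This extends the absence of horizons found in Ref. [5] to the whole invariant class. A triad-dependent scheme with a regular horizon must therefore refer to a normalization of $\partial_x$, as Eq. (1.3) does. We use the standard one, $g_{xx}\to-1$ at spatial infinity. If $\mu$ and $\nu$ are functions of $r$ and $P$, the length $L_o$ then drops out of the equations.

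From now on $\delta_b$ is that of Eq. (1.3), so that

$$\mu=\frac{\ell}{r},\qquad \ell\equiv\gamma\sqrt{\frac{\Delta}{4\pi}} .\tag{2.6}$$

For $\gamma=0.2375$ one has $\ell\approx0.15\,\ell_{pl}$. Write $\nu_P=\partial\ln\nu/\partial\ln P$, $\nu_r=\partial\ln\nu/\partial\ln r$ and $\sigma=(1-u^{-2})/(1+u^{-2})$. On the constraint surface the remaining equations are

$$\begin{aligned}
k'&=\tfrac12(u+u^{-1})\,[1+\nu_P(1-\chi\cot\chi)],\\
j'&=w\,[2-\nu_r(1-\chi\cot\chi)-\sigma(1-\beta\cot\beta)].
\end{aligned}\tag{2.7}$$

The hybrid scheme is the case $\nu=2\ell$. Its initial data in Ref. [10] are the Schwarzschild values $a=k=\sqrt{2m/r_i-1}$ at a radius $r_i$, where $m=GM$. The angle $\chi_i\in(0,\pi/2)$ is fixed by the constraint.

**Proposition 2.** *In the hybrid scheme, let $m\ge10^3\ell$ and $m\le r_i<2m$. Every future-directed causal geodesic with nonzero momentum along $x$ is incomplete. Along a radial null geodesic with tangent $l^\mu$ and affine parameter $\lambda\uparrow\lambda_\infty$,*

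$$R_{\mu\nu}l^\mu l^\nu\simeq-\frac{4}{(\lambda_\infty-\lambda)^2}.\tag{2.8}$$

The proof is in Appendix A. The proposition covers the examples $m=10^3\ell_{pl}$ and $m=10^6\ell_{pl}$ of Ref. [10]. By Eq. (2.8), these geodesics cannot be continued in any $C^2$ extension. The cause is that $a$ collapses while $r$ grows, and the scalar invariants do not detect this.

## III. A Curvature-Adapted Scheme

We take

$$\delta_b=\sqrt{\frac{\Delta}{4\pi p_c}},\qquad L_o\delta_c=\frac{\ell^2F(z)}{\gamma\sqrt{p_c}},\qquad z\equiv\frac{\ell\,p_b}{L_o\,p_c}=\frac{\ell a}{r}.\tag{3.1}$$

On the Schwarzschild solution, $\beta^2=z^2=\ell^2(2m/r^3-1/r^2)$ and $\chi=F\ell^2m/r^3$. Both holonomy angles therefore become large at the Planck curvature, whatever the mass.

We choose $F$ so that the two angles follow a prescribed curve $\chi=h(\beta)$ in the limit of large mass. Fix a number $A$ with

$$A_c\le A\le0.92,\qquad A_c\equiv\tfrac12\arccos(-\tfrac14)=0.9117\ldots\tag{3.2}$$

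Define the following functions of a parameter $\psi$, with subscripts denoting derivatives:

$$\begin{gathered}
h=A(1-\cos\psi),\qquad C=\frac{h}{\sin h},\qquad D=\psi+\tfrac12C\sin\psi,\\
J=\frac{D}{3-D_\psi},\qquad E=4\cos h-\cos\psi .
\end{gathered}\tag{3.3}$$

The function $F(z)$ is given parametrically by

$$z=\psi\exp\int_0^\psi\left(\frac1{J(\psi_1)}-\frac1{\psi_1}\right)d\psi_1,\qquad F=\frac{2\sin h}{z\sin\psi},\qquad|\psi|<\pi .\tag{3.4}$$

**Lemma 1.**

*(a) $F$ is a positive analytic function of $z^2$, with $F(0)=A$.*

*(b) $E$ has exactly one zero $\psi_*$ in $[0,\pi]$, and $E>0$ before it. If $A=A_c$, then $\psi_*=\pi$.*

*(c) If $A>A_c$, then $\pi/2<\psi_*<\pi$. With $h_*=h(\psi_*)$, the number $\lambda_1=\tfrac12JE_\psi|_{\psi_*}$ satisfies $3\cos h_*<\lambda_1<0$.*

*Proof.* The functions $C$ and $dC/dh$ increase with $h$, and both are below $2.2$ for $h\le2$. Thus

$$D_\psi=1+\tfrac12C\cos\psi+\tfrac12A\frac{dC}{dh}\sin^2\psi\le1+1.1\cdot\tfrac54<3 .$$

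So $J$ is odd, analytic, positive on $(0,\pi]$, and equal to $\psi+O(\psi^3)$ near zero. Hence $z(\psi)$ is odd and analytic with positive derivative, which gives (a).

For $\psi\le\pi/2$ we have $h<1$, so $E>0$. For $\pi/2\le\psi<\pi$ we have $0.91<h\le1.84$, so

$$E_\psi=-\sin\psi\,(4A\sin h-1)<0 .$$

Finally, $E(\pi)=1+4\cos2A\le0$, with equality only for $A=A_c$. This gives (b).

At $\cos\psi=-0.97$ we have $h-\pi/2<0.242$, so $E>0$ there. Therefore $\cos\psi_*<-0.97$ and $\sin\psi_*<1/4$. At $\psi_*$ it follows that $D<3.5$, $D_\psi<1$ and $|E_\psi|<0.67$. Thus $|\lambda_1|<0.6$, whereas $3|\cos h_*|=\tfrac34|\cos\psi_*|>0.72$. ∎

We can now state the main result. Here $K=R_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu}$.

**Theorem.** *Fix $A$ as in Eq. (3.2). There are constants $m_0$ and $K_0$, depending only on $A$, such that for every $m\ge m_0\ell$ the scheme (3.1) has a solution*

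$$ds^2=-f\,dx^2+\frac{d\rho^2}{f}+r^2d\Omega^2,\qquad\rho\in\mathbb R .\tag{3.5}$$

*The functions $f(\rho)$ and $r(\rho)$ are analytic, and the KS interior is the region $f<0$. The solution has the following properties.*

*(i) It is asymptotically flat with mass $m/G$. For $r\ge m$ on the outer side of the transition surface, uniformly in $m$,*

$$\begin{aligned}
f&=1-\frac{2m}r+\frac{\ell^2}{r^2}\left[\frac{5m}{18r}-\frac16\Big(1-\frac{2m}{r}\Big)^2\right]+O\Big(\frac{\ell^4}{r^4}\Big),\\
\frac{dr}{d\rho}&=1+\frac{5\ell^2}{36r^2}\Big(3-\frac{4m}r\Big)+O\Big(\frac{\ell^4}{r^4}\Big).
\end{aligned}\tag{3.6}$$

*(ii) The function $f$ has exactly one zero, which is simple. The radius and surface gravity of this horizon are*

$$r_H=2m\left[1-\frac{5\ell^2}{144m^2}+O\Big(\frac{\ell^4}{m^4}\Big)\right],\qquad\kappa_H=\frac1{4m}\left[1+O\Big(\frac{\ell^4}{m^4}\Big)\right].\tag{3.7}$$

*(iii) There is exactly one transition surface. As $m\to\infty$, its radius divided by $(m\ell^2)^{1/3}$ tends to a positive constant, and so does the value of $\ell^4K$ on it. Everywhere, $0\le K\le K_0/\ell^4$.*

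*(iv) Beyond the transition surface the spacetime is anti-trapped, and both $r$ and $a$ tend to infinity. If $A=A_c$, then $K=O((\ln r)^{-4})$ as $r\to\infty$. If $A>A_c$, the curvature tends to that of de Sitter space with Hubble rate $|\sin2\psi_*|/(8\ell)$.*

*(v) The Kruskal extension of (3.5) is globally hyperbolic. All its timelike, null and spacelike geodesics are complete.*

The proof occupies the rest of this section. We set $\ell=1$ and define

$$y=r^{-2},\qquad n=\frac{zF_z}{F}.$$

Then $u^{-2}=y/\sin^2\beta$, $\nu_P=n$ and $\nu_r=-1-2n$. Equations (2.5) and (2.7) become the autonomous system

$$\begin{aligned}
y'&=2y\cos\chi,\\
z'&=\tfrac12z\,[4\cos\chi-(1-u^{-2})\cos\beta],\\
\beta'&=\tfrac12(1+u^{-2})\sin\beta\,[1+n(1-\chi\cot\chi)]+\beta\cos\chi,\\
\chi'&=\sin\chi\,[3+2n-\sigma(1-\beta\cot\beta)]-\tfrac12n(1-u^{-2})\chi\cos\beta,
\end{aligned}\tag{3.8}$$

with the constraint

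$$\sin\chi=\tfrac12zF\,(1+u^{-2})\sin\beta .\tag{3.9}$$

This system is regular at $y=0$, which will correspond to infinite mass.

The curvature is a function of the state. With a dot for $d/d\tau=\sin\beta\,d/dt$, put

$$H_r=\frac{\dot r}r=-\sin\beta\cos\chi,\qquad H_a=\frac{\dot a}{a}=H_r+\frac{z'}{z}\sin\beta .$$

The independent orthonormal components of the Riemann tensor are, up to sign,

$$k_1=\dot H_a+H_a^2,\quad k_2=H_aH_r,\quad k_3=\dot H_r+H_r^2,\quad k_4=y+H_r^2 .\tag{3.10}$$

One has $K=4(k_1^2+2k_2^2+2k_3^2+k_4^2)$. A bound on $K$ therefore bounds every polynomial invariant of the Riemann tensor.

**Lemma 2.** *The curve*

$$\Gamma:\qquad y=0,\quad z=z(\psi),\quad\beta=\psi,\quad\chi=h(\psi),\qquad0<\psi<\psi_*,$$

*is a trajectory of Eqs. (3.8) and (3.9), with $\psi'=\tfrac12JE$.*

*Proof.* The constraint holds by the definition of $F$. The equation for $z$ holds because $d\ln z/d\psi=1/J$. Equations (3.3) and (3.4) also give

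$$\begin{aligned}
1+n&=J\,(h_\psi\cot h-\cot\psi),\\
D&=J\left[2-\tfrac12C\cos\psi-\tfrac12h_\psi\frac{\sin\psi}{\sin h}(1-h\cot h)\right].
\end{aligned}\tag{3.11}$$

On $\Gamma$, the right-hand sides of the equations for $\beta$ and $\chi$ are respectively

$$D\cos h+\tfrac12(1+n)(1-h\cot h)\sin\psi,$$

$$D\sin h\cot\psi+(1+n)\big(2\sin h-\tfrac12h\cos\psi\big).$$

Substitution of Eq. (3.11) reduces them to $\tfrac12JE$ and $\tfrac12h_\psi JE$. ∎

It remains to show that the end of $\Gamma$ attracts nearby solutions, and that black holes of large mass pass close to $\Gamma$.

### A. Asymptotic Structure as $T\to-\infty$

**Lemma 3.** *Some point of $\Gamma$ with $\chi>\pi/2$ has a neighborhood $\mathcal U$ in the constraint surface with the following property. Every solution that starts in $\mathcal U$ with $y>0$ exists for all later $t$ and satisfies (iv). Its curvature is bounded by a constant independent of the solution, and*

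$$\int^\infty d\tau=\infty,\qquad\int^\infty\frac{d\tau}{a}<\infty .\tag{3.12}$$

*Proof.* We use $\psi$ as a coordinate in place of $z$, and put $\varphi=\chi-h(\psi)$. Near the last part of $\Gamma$ we have $\beta>\pi/2$, so the constraint determines $\beta$ from $(\psi,\chi,y)$. On $\Gamma$ one finds $\beta_\chi=\cot h\tan\psi$. Differentiating Eq. (3.8) at fixed $\psi$ and $y=0$ gives, on $\Gamma$,

$$\begin{aligned}
\partial_\chi\psi'&=\tfrac12J(\beta_\chi\sin\psi-4\sin h),\\
\partial_\chi\chi'&=3\cos h+\tfrac12nE+\beta_\chi\tan\psi\,\big[2(1+n)\sin h-\tfrac12h_\psi JE\big].
\end{aligned}$$

Since $\varphi'=0$ on $\Gamma$, the linearized equation in $y=0$ is $\varphi'=\Lambda\varphi$, with $\Lambda=\partial_\chi\chi'-h_\psi\partial_\chi\psi'$. Using Eq. (3.11), we obtain

$$\Lambda=3\cos h-\tfrac12JE_\psi+\tfrac12E\,(n-J\tan\psi).\tag{3.13}$$

*The case $A>A_c$.* The point $(\psi,\varphi,y)=(\psi_*,0,0)$ is a fixed point. Its Jacobian is triangular, with eigenvalues

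$$\lambda_1,\qquad3\cos h_*-\lambda_1,\qquad2\cos h_* .$$

All three are negative by Lemma 1. The point is therefore a sink, and we take for $\mathcal U$ a small forward-invariant neighborhood of it. The functions (3.10) are bounded there.

Along each solution in $\mathcal U$, both $H_r$ and $H_a$ tend to $\sin\psi_*|\cos h_*|=|\sin2\psi_*|/8$, and their derivatives tend to zero. All four $k_i$ thus tend to the square of this number, as in de Sitter space.

*The case $A=A_c$.* Now $\psi_*=\pi$, where $F$ has a pole, and $\cos h_*=-1/4$. We resolve this endpoint by setting

$$s=\sin\psi,\qquad v=\frac{\sin\beta}{s},\qquad\hat y=\frac y{s^2}.$$

The constraint becomes $\sin\chi=(v+\hat y/v)\sin h$. It determines $v$ analytically from $(s,\varphi,\hat y)$ near the origin, with $v=1$ on $\Gamma$.

The quantities $\beta=\pi-\arcsin(sv)$, $u^{-2}=\hat y/v^2$, $sn$ and $s\beta\cot\beta$ are also analytic there. By Eq. (3.8), so are $\psi'$ and $s\varphi'$. Moreover,

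$$\tfrac12JE=c_0s^2+O(s^3),\qquad c_0=\tfrac14J(\pi)\big(\sqrt{15}\,A_c-1\big)>0 .$$

Since $E_\psi=O(s)$ and $n=O(1/s)$, Eq. (3.13) gives $\Lambda=-\tfrac34+O(s)$. Taylor expansion about $\varphi=\hat y=0$ yields

$$s\varphi'=s\Lambda\varphi+O(\varphi^2+\hat y),\qquad\psi'=\tfrac12JE+O(|\varphi|+\hat y).$$

In the variables $\xi=\varphi/s$ and $\zeta=y/s^4$, these equations read

$$\begin{aligned}
s'/s&=-c_0s+O(s^2+|\xi|+\zeta),\\
\xi'&=\big[-\tfrac34+O(s+|\xi|+\zeta)\big]\,\xi+O(\zeta),\\
\zeta'&=\big[-\tfrac12+O(s+|\xi|+\zeta)\big]\,\zeta .
\end{aligned}\tag{3.14}$$

Let $\mathcal N=|\xi|+c_1\zeta$, with $c_1$ a large constant. While $s$ and $\mathcal N$ are sufficiently small,

$$\mathcal N'\le-\tfrac14\mathcal N,\qquad(\ln s)'\le{\rm const}\cdot\mathcal N .$$

A solution that starts with $s$ and $\mathcal N$ small enough therefore stays in this region, and $\mathcal N$ decays exponentially. These initial data form $\mathcal U$.

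Next, $(1/s)'=c_0+O(s)+O(\mathcal N/s)$. By Gronwall's inequality, $1/s$ grows at most linearly. Hence $\mathcal N/s\to0$, and it follows that $s\simeq1/(c_0t)$. Also $(\ln r)'\to1/4$.

Each of $H_r$ and $H_a$ is $s$ times an analytic function of $(s,\varphi,\hat y)$. The rates $s'/s$, $\varphi'$ and $\hat y'$ are bounded, and $d/d\tau=sv\,d/dt$. Thus all $k_i$ are $O(s^2)$, uniformly over these solutions, and $K=O((\ln r)^{-4})$.

In both cases $\cos\chi$ stays negative, and $z$ has a positive limit. So $r$ and $a=zr$ grow exponentially in $t$. The ratio $d\tau/dt=1/\sin\beta$ is at least one and grows at most linearly. This proves Eq. (3.12). ∎

### B. The Transition Surface

Fix a point $p_0$ of $\Gamma$ with small $\psi$. The segment of $\Gamma$ from $p_0$ into $\mathcal U$ is traversed in finite time. On it $\chi'=\tfrac12h_\psi JE>0$, and $\chi$ crosses $\pi/2$ at

$$\cos\psi_{\mathcal T}=1-\frac{\pi}{2A}.\tag{3.15}$$

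Consider a solution with $y>0$ that starts sufficiently close to $p_0$. By smooth dependence on initial data, it stays close to this segment, crosses $\chi=\pi/2$ exactly once, and enters $\mathcal U$. By Lemma 3 it has no later transition surface or horizon. Its curvature is bounded uniformly, by compactness along the segment and by Lemma 3 afterwards.

As the initial point tends to $p_0$, the $k_i$ at the transition tend to their values on $\Gamma$. In particular,

$$k_3=\chi'\sin^2\beta\ \longrightarrow\ \tfrac12h_\psi JE\sin^2\psi\,\big|_{\psi_{\mathcal T}}>0 .$$

The limiting curvature is therefore nonzero and fixed by $A$ and $\ell$.

### C. The Horizon and the Exterior Region

To cross the horizon we use

$$X=z^2,\qquad q=\frac\beta z,\qquad S=\frac ua=q\,\frac{\sin\beta}{\beta}.$$

Put $B=[1+n(1-\chi\cot\chi)]\sin\beta/\beta$. Equations (3.8) and (3.9) become

$$\begin{aligned}
X'&=X(4\cos\chi-\cos\beta)+\frac{y\cos\beta}{S^2},\qquad y'=2y\cos\chi,\\
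\frac{q'}q&=\frac{B+\cos\beta}2-\cos\chi+\frac y{2S^2}\,\frac{B-\cos\beta}{X},\\
\sin\chi&=\tfrac12F\Big(XS+\frac yS\Big).
\end{aligned}\tag{3.16}$$

We solve the last equation for small $\chi$. Since $\beta^2=q^2X$ and $n=O(X)$, the system is analytic near $(X,y,q)=(0,0,1)$, for both signs of $X$. Negative $X$ corresponds to imaginary $b$ and $p_b$, which is the usual continuation to the exterior [6].

The metric takes the form (3.5), with

$$f=-\frac Xy,\qquad d\rho=-\frac rS\,dt,\qquad\frac{dr}{d\rho}=S\cos\chi .\tag{3.17}$$

In these coordinates the curvature components are, up to sign,

$$\tfrac12f_{\rho\rho},\qquad\frac{f_\rho r_\rho}{2r},\qquad\frac{fr_{\rho\rho}}r+\frac{f_\rho r_\rho}{2r},\qquad\frac{1-fr_\rho^2}{r^2}.$$

By Eq. (3.17), each is an analytic function of $(X,y,q)$. They are therefore uniformly bounded near $(0,0,1)$.

The point $(0,0,1)$ is a fixed point, with linearization

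$$X'=3X+y,\qquad y'=2y,\qquad q'=-\tfrac13X+\tfrac16y .$$

The eigenvalues are $3$, $2$ and $0$. None of them equals $2i_1+3i_2$ for nonnegative integers with $i_1+i_2\ge2$. Under this nonresonance condition, an analytic vector field has an analytic invariant surface tangent to the unstable plane, and its flow on that surface is analytically linearizable [17]. So there are coordinates $(Y,W)$ on this surface with

$$Y'=2Y,\qquad W'=3W .$$

Let $O_p$ denote terms of order $p$ in $(X,y)$. Invariance of the surface gives

$$q=1-\tfrac19X+\tfrac5{36}y+O_2,\qquad S=1-\tfrac5{18}X+\tfrac5{36}y+O_2,\tag{3.18}$$

and then

$$X'=3X+y+\tfrac12X^2+\tfrac1{18}Xy-\tfrac5{18}y^2+O_3 .$$

Solving $W'=3W$ order by order, and integrating the equation for $y$ from $t=-\infty$, we find

$$\begin{aligned}
W&=X+y-\tfrac16X^2+\tfrac5{36}y(X+y)+O_3,\\
y&=Y\exp\int_{-\infty}^t2(\cos\chi-1)\,dt=Y(1+O_2).
\end{aligned}\tag{3.19}$$

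**We define the solution of mass $m$ to be the orbit $W=2mY^{3/2}$, $Y>0$.** We follow it in a fixed small square $0\le Y,W\le\epsilon_1$.

*The exterior.* As $t\to-\infty$, the orbit tends to the fixed point and $r\to\infty$. For $r\ge m$ we have $X=O(y)$, uniformly in $m$. Inserting $X=-fy$ in Eq. (3.19) gives

$$\frac{2m}r=1-f-\tfrac16f^2y+\tfrac5{36}y(1-f)+O(y^2).$$

Together with Eqs. (3.17) and (3.18), this proves Eq. (3.6). Both $f$ and $dr/d\rho$ are convergent series in $1/r$ near infinity. This proves (i).

*The horizon.* At a zero of $X$ we have $X'=y/S^2>0$. So $X$ changes sign exactly once in the square, and the zero is simple. At that point

$$\kappa_H=\tfrac12f_\rho=\frac1{2r_HS}.$$

Equations (3.18) and (3.19) then give Eq. (3.7). The corrections of order $y$ cancel in the product $r_HS$.

*Matching to $\Gamma$.* In the plane $y=0$, both $X'$ and $q'$ are divisible by $X$, and $X'/X\to3$ at the fixed point. The equation for $dq/dX$ is thus regular, and it has a unique solution through $(X,q)=(0,1)$. Both $\Gamma$ and the orbit $Y=0$, $W>0$ solve it, so they coincide.

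Take $p_0$ to be the point $(Y,W)=(0,\epsilon_1)$. For large $m$, the orbit of mass $m$ leaves the square at

$$W=\epsilon_1,\qquad Y=\Big(\frac{\epsilon_1}{2m}\Big)^{2/3}.$$

This point lies within $O(m^{-2/3})$ of $p_0$. Section III B therefore applies for all $m\ge m_0$. Inside the square $\cos\chi>0$, so no transition occurs there. This proves (ii), (iv), and the statements in (iii) other than the radius.

For the radius, note that $r^3/2m=(Y/y)^{3/2}/W$ in the square. As $m\to\infty$, this tends to a function $\mathcal R$ on $\Gamma$ with $(\ln\mathcal R)'=-3\cos h$ and $z^2\mathcal R\to1$ as $\psi\to0$. Integrating along $\Gamma$ and restoring $\ell$, we obtain

$$r_{\mathcal T}^3=\frac{2m\ell^2}{z(\psi_{\mathcal T})^2}\exp\left[\int_0^{\psi_{\mathcal T}}\frac{2(\cos h-\cos\psi)}{JE}\,d\psi\right]\Big[1+O\big((\ell/m)^{2/3}\big)\Big].\tag{3.20}$$

This completes the proof of (iii).

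### D. Global Structure and Geodesic Completeness

Inside the horizon $d\rho=-a\,d\tau$. By Lemma 3, $\rho\to-\infty$ in the future, while $\rho\to+\infty$ at spatial infinity. With $\rho_H$ the zero of $f$, define

$$\Phi(\rho)=(\rho_H-\rho)\exp\int_{\rho_H}^\rho\left(\frac{2\kappa_H}{f(\rho_1)}-\frac1{\rho_1-\rho_H}\right)d\rho_1 .$$

This function is analytic and has negative derivative. It maps $\mathbb R$ onto $(-\infty,\Phi_\infty)$, where $\Phi_\infty$ is finite by Eq. (3.12). The Kruskal extension is

$$ds^2=-2\omega\,dU\,dV+r^2d\Omega^2,\qquad UV=\Phi(\rho)<\Phi_\infty,\qquad\omega=-\frac{f}{2\kappa_H^2\Phi}>0 .\tag{3.21}$$

Its $(U,V)$ domain is that of the classical Kruskal spacetime, so $U+V=0$ is a Cauchy surface. The only horizons are at $UV=0$. As in the classical case, the past interior is the time reverse of the future one.

Consider a geodesic with affine parameter $\lambda$, Killing energy $e$, angular momentum $\mathsf L$, and tangent of squared norm $-\varepsilon$. It obeys

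$$\rho_\lambda^2=e^2-f\Big(\varepsilon+\frac{\mathsf L^2}{r^2}\Big).$$

Since $r\ge r_{\mathcal T}$, we have $|\rho_\lambda|\le{\rm const}\cdot(1+|f|^{1/2})$. The integral $\int d\rho/(1+|f|^{1/2})$ diverges at spatial infinity. In the future it equals $\int a\,d\tau/(1+a)$ up to sign, which also diverges. Thus $\rho$ stays in a compact interval on any bounded interval of $\lambda$.

On such an interval, $2\omega U_\lambda V_\lambda=\varepsilon+\mathsf L^2/r^2$ is bounded. The geodesic equation for $V$ is

$$(\omega V_\lambda)_\lambda=\left[\frac{d\omega}{d\Phi}U_\lambda V_\lambda+\frac{d}{d\Phi}\frac{\mathsf L^2}{2r^2}\right]V,$$

and $U$ satisfies the same equation. Along the geodesic these are linear equations with bounded coefficients. Hence $U$, $V$ and their derivatives are bounded. The geodesic stays in a compact subset of the tangent bundle, so it can be continued. This proves (v), and with it the theorem. ∎

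The special form of Eq. (3.4) is not essential when $A>A_c$.

**Corollary.** *Let $A>A_c$ and $z(\psi_*)<z_1<z(\pi)$. The theorem remains true for every analytic function $\tilde F$ of $X=z^2$ that is sufficiently $C^2$-close to $F$ on $[0,z_1^2]$. Only the constants $m_0$ and $K_0$, the limits in (iii), and the Hubble rate in (iv) change. In particular, $\tilde F$ can be a polynomial.*

*Proof.* The local analysis of Sec. III C uses only analyticity and $F(0)>0$. The curve through $(X,q)=(0,1)$ in $y=0$ depends continuously on $\tilde F$. Away from $X=0$, the vector field changes little in $C^1$. So the sink persists, and the curve still enters its basin after one transversal crossing of $\chi=\pi/2$. At the perturbed sink $z'=0$, which gives $H_a=H_r>0$. The remaining arguments are unchanged. Polynomials are dense in $C^2$, which gives the last statement. ∎

## IV. Conclusion

We have studied whether a triad-dependent polymerization in the KS gauge can give a black hole followed by one bounce and a complete anti-trapped region. The hybrid scheme does not: for macroscopic masses its anti-trapped region ends in the singularity (2.8).

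The scheme (3.1) does, and it changes only $\delta_c$. The two scale factors now expand together after the transition, which makes the spacetime complete. The same scheme places the transition at the Planck curvature for all large masses and gives the exterior a Schwarzschild fall-off. The surface gravity agrees with its classical value up to relative terms of order $\ell^4/m^4$.

The result has several limits. We proved that the mass threshold $m_0$ exists but did not compute it, and we make no claim about Planck-mass black holes. The function $F$ was constructed from dynamical requirements and was not derived from the full quantum theory. Decay of the future curvature to zero is proved only for the tuned value $A=A_c$, whereas the de Sitter end holds for an open set of schemes. Finally, the scheme refers to the normalization of the Killing field at infinity, and Proposition 1 shows that some choice of normalization is unavoidable in this class. Its extension to inhomogeneous configurations remains open.

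## Appendix A: Incompleteness of the Hybrid Scheme

Here we prove Proposition 2. For $\nu=2\ell$, Eq. (2.7) gives

$$k'=\tfrac12(u+u^{-1}),\qquad\chi'=\sin\chi\,[2-\sigma(1-\beta\cot\beta)].\tag{A.1}$$

Take the initial time to be $t=0$, and put $\epsilon=\ell/r_i\le10^{-3}$. Initially $k=a\le1$ and $u\le k$. So $\beta_i\le\epsilon$, and the constraint gives

$$\sin\chi_i=\epsilon k(u+u^{-1})\ge\epsilon .$$

As long as $\beta\le1/2$, we have $1-\beta\cot\beta<0.1$ and $\beta/\sin\beta<1.05$. Since $|\sigma|\le1$, it follows that

$$\chi'\ge1.9\sin\chi,\qquad(k^2)'\le k^2+1.05 .$$

The second inequality gives $k^2\le2.05\,e^t$. Using $\beta=\ell k/r$ and Eq. (2.5), we obtain

$$\beta\le1.44\,\epsilon\exp\int_0^t\big(\tfrac12+\cos\chi\big)\,dt .$$

The integrand is positive only while $\chi<2\pi/3$. The integral is therefore at most

$$\frac1{1.9}\Big[\tfrac12\ln\tan\frac\chi2+\ln\sin\chi\Big]_{\chi_i}^{2\pi/3}\le\frac1{1.9}\ln\big(1.62\,\epsilon^{-3/2}\big).$$

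Thus $\beta\le1.9\,\epsilon^{4/19}<0.45$, and the bound $\beta\le1/2$ is never reached. Since $k$ increases, $u$ stays away from zero. The solution exists for all $t\ge0$.

It follows that $\pi-\chi=O(e^{-1.9t})$. Hence $re^{-t}$ has a positive limit, and $\beta=O(e^{-t/2})$. Equation (A.1) now gives

$$(\ln k^2)'\ge1-O(e^{-t}),\qquad(k^2)'=k^2\big[1+O(e^{-t})\big]+O(1).$$

So $k^2e^{-t}$ has a positive limit, and Eq. (2.5) gives $P'/P=-\tfrac12+O(e^{-t})$. Up to positive constant factors,

$$N^2\simeq e^{t},\qquad a^2\simeq e^{-3t},\qquad p_c\simeq e^{2t}.\tag{A.2}$$

These exponents agree with the numerical fit in Ref. [10].

A radial null geodesic has affine parameter $d\lambda=aN\,dt=(P/u)\,dt$, and $P/u\simeq e^{-t}$ up to a constant factor. So $\lambda$ has a finite limit, with $\lambda_\infty-\lambda\simeq P/u$. For any causal geodesic with momentum $e\ne0$ along $x$, the element of affine parameter is at most $aN\,dt/|e|$. These geodesics are incomplete as well.

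Finally, $r_\lambda=-(u/a)\cos\chi$, and its logarithmic derivative with respect to $t$ tends to $2$. The radial null Raychaudhuri equation gives

$$R_{\mu\nu}l^\mu l^\nu=-\frac{2r_{\lambda\lambda}}r\simeq-\frac{4u^2}{P^2},$$

which is Eq. (2.8). ∎
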